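\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\UU}{{\sf U}}
\newcommand{\DD}{{\sf D}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\supp}{{\sf supp}}
\newcommand{\Sol}{{\sf Sol}}

\begin{document}
\pagestyle{plain}
\title{Equal skew Schur functions of narrow shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A skew diagram is narrow if it contains no $2\times3$ and no $3\times2$ rectangle. We classify the equalities between skew Schur functions of narrow shape. This proves the conjecture of P.~McNamara--S.~van Willigenburg for these diagrams, which may contain any number of $2\times2$ blocks, and it extends the theorem of L.~Billera--H.~Thomas--S.~van Willigenburg on ribbons. We also show that every centrally symmetric connected skew diagram is determined by its skew Schur function.
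\end{abstract}

\maketitle

\section{Introduction}

The \emph{skew Schur function} of a skew diagram $F=\lambda/\mu$ is
\begin{equation}\label{eq:JT}
s_F=\det(h_{\lambda_i-\mu_j-i+j})=\sum_\nu c^\lambda_{\mu,\nu}s_\nu .
\end{equation}
The Littlewood--Richardson coefficients $c^{\lambda}_{\mu,\nu}$ are the multiplicities in the skew Schur module of shape $F$. The shapes for which they are all $0$ or $1$ were found in \cite{TY10,G10}, and in a fixed number of variables by S.~Gao--R.~Hodges--G.~Orelowitz \cite{GHO21}. Here we allow arbitrary multiplicities and ask how much of the shape they remember:
\[\text{When is $s_F=s_G$?}\]
Theorem~\ref{thm:main} answers this when $F$ contains no $2\times3$ and no $3\times 2$ rectangle.

\subsection{Coincidences among skew Schur functions}
Diagrams are taken without empty rows or columns. If $F^*$ is the rotation of $F$ by $180$ degrees, then $s_{F^*}=s_F$. V.~Reiner--K.~Shaw--S.~van Willigenburg reduced the question to connected diagrams. They also showed that $s_F$ determines the numbers of rows, columns, connected components and $k\times l$ rectangles of $F$ \cite[Sections 6 and 8]{RSW07}.

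L.~Billera--H.~Thomas--S.~van Willigenburg \cite{BTW06} settled the case of \emph{ribbons}, the connected diagrams with no $2\times2$ block. Two ribbons have the same function exactly when they are compositions $\alpha_1\circ\cdots\circ\alpha_k$ and $\beta_1\circ\cdots\circ\beta_k$ with $\beta_i\in\{\alpha_i,\alpha_i^*\}$. The number of ribbons with a given function is a power of $2$.

New equalities appear as soon as $2\times2$ blocks are allowed \cite{RSW07}. P.~McNamara--S.~van Willigenburg \cite{MW09} explained them by one operation $D\circ_WE$, which glues copies of $E$ along a subdiagram $W$; see also \cite{Y17}. They conjectured that every equality comes from rotating factors in an iterated composition, and that every equivalence class has size a power of $2$ \cite[Conjecture 5.7]{MW09}. Beyond ribbons, classifications are known for straight shapes \cite{W05}, for multiplicity-free shapes \cite{G09}, and for thickened ribbons with a single maximal $2\times m$ or $m\times2$ block \cite{JL24}.

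\subsection{Main theorem}
We describe diagrams by words.

\begin{definition}
Let $F=\lambda/\mu$ be connected, with $r$ rows and $n=\lambda_1+r-1$ diagonals. Put $A=\{\mu_i+r-i\}$ and $B=\{\lambda_i+r-i\}$, where $1\le i\le r$. The \emph{code} of $F$ is the word $w_0w_1\cdots w_n$ with
\[
w_j=\UU \text{ if } j\in A\setminus B,\quad w_j=\DD\text{ if } j\in B\setminus A,\quad w_j=1\text{ if } j\in A\cap B,\quad w_j=0\text{ otherwise}.
\]
The letters $0$ and $1$ are \emph{level}.
\end{definition}

The number of boxes on the $j$th diagonal from the southwest is the number of $\UU$'s minus the number of $\DD$'s in $w_0\cdots w_{j-1}$. A ribbon has code $\UU\alpha_1\cdots\alpha_{N-1}\DD$, where each $\alpha_i$ is $0$ (a step east) or $1$ (a step north).

\begin{definition}
A skew diagram is \emph{narrow} if it contains no $2\times3$ and no $3\times2$ rectangle.
\end{definition}

A connected diagram is narrow exactly when its code is $\UU e\DD$ with $e$ a concatenation of $0$, $1$ and $\UU\DD$. Each factor $\UU\DD$ of $e$ is a $2\times2$ block. So the number of connected narrow diagrams with $n$ diagonals grows like $(1+\sqrt2)^n$, while there are $2^{n-1}$ ribbons.

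\begin{definition}
Let $\alpha$ be a ribbon with code $\UU\alpha_1\cdots\alpha_{N-1}\DD$, and let $E$ be connected and narrow.
\begin{itemize}
\item[(I)] If $E$ has code $\UU e\DD$, then $\alpha\circ_\emptyset E$ has code $\UU\, e\,\alpha_1\,e\cdots e\,\alpha_{N-1}\,e\,\DD$.
\item[(II)] If $E$ has code $\UU yez\DD$ with $y$ and $z$ level, then $\alpha\circ_\square E$ has code
\[\UU y\,e\,\kappa_1\,e\cdots e\,\kappa_{N-1}\,e\,z\DD,\]
where $\kappa_i=zy$ if $\alpha_i=0$, and $\kappa_i=\UU\DD$ if $\alpha_i=1$.
\end{itemize}
The \emph{period} is $M=|e|+1$ in (I) and $M=|e|+2$ in (II).
\end{definition}

These are the compositions $\alpha\circ_WE$ of \cite{MW09} in which $W$ is empty or a single box.

\begin{example}
The diagram $E=(2,1)$ has code $\UU10\DD$. Composing the ribbons $\UU10\DD$ and $\UU01\DD$ with $E$ along a box gives $\UU1\,\UU\DD\,01\,0\DD$ and $\UU1\,01\,\UU\DD\,0\DD$. These are the codes of $(4,3,2,1)/(2)$ and $(4,3,2,1)/(1,1)$, which have the same skew Schur function.
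\end{example}

\begin{theorem}\label{thm:main}
Let $F$ be a connected narrow skew diagram and let $G$ be any skew diagram. Then $s_F=s_G$ if and only if there are $E$, $W\in\{\emptyset,\square\}$ and ribbons $\alpha,\beta$ such that
\[
s_\alpha=s_\beta,\qquad F=\alpha\circ_WE,\qquad \beta\circ_WE\in\{G,G^*\}.
\]
\end{theorem}

Together with \cite{BTW06}, this says that $G$ arises from $F$ by rotating factors of an iterated composition. The other prediction of \cite{MW09} holds too.

\begin{corollary}\label{cor:power}
If $F$ is connected and narrow, then the number of skew diagrams $G$ with $s_G=s_F$ is a power of $2$.
\end{corollary}

One case of the conjecture needs no restriction on rectangles.

\begin{theorem}\label{thm:symmetric}
Let $F$ be any connected skew diagram with $F=F^*$. If $s_G=s_F$, then $G=F$.
\end{theorem}

The proofs use the hypersurface $s_F=0$ rather than the coefficients of $s_F$. Its general point is a quotient $Q/P$ of two polynomials with prescribed supports, so an equality $s_F=s_G$ presents one hypersurface as a set of quotients in two ways. This viewpoint is modelled on S.~Lie's theory of double translation hypersurfaces; see \cite{L83}. Section~\ref{sec:red} extracts a cubic identity from the two presentations. Section~\ref{sec:per} shows that the identity forces periodicity, and Section~\ref{sec:class} transfers the periodicity to the codes.

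We do not prove the conjecture for all diagrams. Our argument passes to subvarieties of $s_F=0$, on which the function of $F$ with its border ribbon removed must not vanish. For narrow $F$ that function is a power of $h_1$. In general it can vanish identically on these subvarieties.

\section{The reductions}\label{sec:red}

\subsection{Words and their varieties}
For a word $v=v_0\cdots v_n$ put
\[A(v)=\{j:v_j\in\{\UU,1\}\},\qquad C(v)=\{j:v_j\in\{\UU,0\}\}.\]
Let $v^*$ be $v$ reversed, with $\UU$ and $\DD$ exchanged. On codes this is rotation, and
\begin{equation}\label{eq:dual}
j\in A(v^*)\iff n-j\notin C(v),\qquad j\in C(v^*)\iff n-j\notin A(v).
\end{equation}
The word $u\cap v$ is obtained by intersecting the sets $A$ and the sets $C$. Let $H=\sum h_jx^j$ lie in $R_n=\mathbb C[x]/(x^{n+1})$. The \emph{solutions} of $v$ at $H$ form the space
\[\Sol(v)=\{P\in R_n:\supp(P)\subseteq A(v),\ \supp(HP)\subseteq C(v)\}.\]

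\begin{definition}
Let $v_0=\UU$. An \emph{arc} is a factor $\UU\DD$ of $v_1\cdots v_n$. Among the positions $j\ge1$ that lie in no arc, those with $v_j=\DD$ are \emph{holes} and those with $v_j=\UU$ are \emph{free}. The word $v$ is \emph{admissible} if it has no free position, $n$ is a hole, and $1$ is not a hole. In that case
\[Z(v)=\{H\in R_n: h_0h_1\ne0,\ \Sol(v)\neq0\}.\]
\end{definition}

Let $h_0h_1\ne0$ and solve for $P$ from left to right. A level letter at $j$ determines $P_j$. An arc at $j,j+1$ gives $P_{j+1}=0$ and determines $P_j$, because $h_1\ne0$. A hole $e$ gives $P_e=0$ and expresses $h_eP_0$ through earlier data.

So for admissible $v$ a solution is determined by $P_0$, and $Z(v)$ is a graph: for each hole $e$, the coordinate $h_e$ is a regular function of the $h_j$ with $j<e$ not a hole. In particular $Z(v)$ is smooth and irreducible, and it determines the holes. Its truncation at a hole $d$ is $Z(v_0\cdots v_d)$. For each $j$ that is not a hole, it has a tangent vector with $\delta H/H=x^j+\cdots$.

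If $w$ is the code of a narrow diagram $F$ with $n\ge2$, then $w$ is admissible and $n$ is its only hole. The matrix of the conditions on $P$ is the matrix in \eqref{eq:JT}. Hence $s_F=\pm h_1^k(h_n-f)$, where $k$ is the number of arcs and $h_n=f$ is the equation of $Z(w)$ at $h_0=1$.

The next lemma is essentially contained in \cite{RSW07,MW09}.

\begin{lemma}\label{lem:comp}
Let $\alpha,\beta$ be ribbons with $N$ boxes. Then $s_{\alpha\circ_WE}=s_{\beta\circ_WE}$ if and only if $s_\alpha=s_\beta$.
\end{lemma}

\begin{proof}
We may assume $N\ge2$. Let $P,Q$ be general polynomials with supports $A(w),C(w)$, where $w$ is the code of $\alpha\circ_WE$. Sorting exponents modulo $M$ splits $P$ and $Q$ into $2M$ polynomials in $X=x^M$. Two of them, $u$ and $u'$, have supports $A(\alpha)$ and $C(\alpha)$. Each of the others is either zero or unrestricted, in a way that does not depend on $\alpha$.

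If $s_\alpha=s_\beta$, some unit $\chi(X)$ gives $\chi u,\chi u'$ the supports of $\beta$ modulo $X^{N+1}$. Then $\chi P$ is a solution of $\beta\circ_WE$ at $Q/P$, so the two varieties agree. The ribbons have equally many rows, so the two compositions have equally many arcs. Hence the two functions agree.

Conversely, consider the word in which $u$ and $u'$ are also unrestricted. It has $N$ free positions and no hole. So its solution space at $Q/P$ has dimension $N+1$, and consists of the products $\chi(X)P$. If the two functions agree, one such product with $\chi$ a unit solves $\beta\circ_WE$. Thus $u'/u\in Z(\beta)$, and $Z(\alpha)=Z(\beta)$.
\end{proof}

\subsection{Matched pairs and the cubic identity}
Admissible words $v,v'$ are \emph{matched} if $Z(v)=Z(v')$. They then have the same holes. Fix a matched pair and a hole $d$. Truncate both words at $d$, work in $R_d$, and put
\[\tilde v=(v')^*,\qquad \tilde v'=v^*.\]
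The free positions of $\tilde v$ and of $\tilde v'$ are the numbers $d-e$, for holes $e<d$. Let $H\in Z(v)$, and let $P,P'$ be nonzero solutions of $v,v'$.

\begin{lemma}\label{lem:dual}
We have $P\cdot\Sol(\tilde v')=P'\cdot\Sol(\tilde v)$. A solution of $\tilde v$ or $\tilde v'$ may be prescribed arbitrarily at $0$ and at the free positions, and is then unique.
\end{lemma}

\begin{proof}
Suppose $Y$ satisfies all conditions of $v^*$ except perhaps $(HY)_d=0$. By \eqref{eq:dual},
\[P_0(HY)_d=[x^d](P\cdot HY)=[x^d](HP\cdot Y)=0.\]
So the last condition is automatic. This proves the second statement, and shows that $\dim\Sol(v^*)$ is the codimension of $Z(v)$.

Put $Q=HP$. A tangent vector to $Z(v)$ has $\delta H/H=\delta Q/Q-\delta P/P$. For $Y\in\Sol(v^*)$, \eqref{eq:dual} gives
\[[x^d]\big(HPY\cdot\delta H/H\big)=[x^d](Y\delta Q-HY\delta P)=0.\]
Hence $HP\cdot\Sol(v^*)$ is the conormal space of $Z(v)$. The same holds for $v'$.
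\end{proof}

\begin{corollary}\label{cor:closure}
If $v\cap\tilde v$ and $v'\cap\tilde v'$ are admissible, they are matched.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:dual}, $P\in\Sol(\tilde v)$ if and only if $P'\in\Sol(\tilde v')$.
\end{proof}

Let $\tilde P\in\Sol(\tilde v)$ be a unit, and put $\varphi=\tilde P/P$ and $\psi=P'/P$. By Lemma~\ref{lem:dual}, $\varphi P'$ solves $\tilde v'$. The quadruples $(H,P,P',\tilde P)$ form a smooth variety. To a tangent vector we attach the triple
\[(\xi,\eta,\zeta)=(\delta H/H,\ \delta\varphi/\varphi,\ \delta\psi/\psi).\]
For $Y\in R_d$ write $\langle Y\rangle=[x^d](P^2H\varphi\psi\, Y)$.

\begin{proposition}\label{prop:cubic}
Every tangent vector satisfies $\langle\xi\eta\zeta\rangle=\langle\xi\eta\rangle=\langle\xi\zeta\rangle=0$.
\end{proposition}

\begin{proof}
For $\epsilon\in\{0,1\}^3$ let $P_\epsilon=PH^{\epsilon_1}\varphi^{\epsilon_2}\psi^{\epsilon_3}$, and let $\bar\epsilon$ be the opposite vertex of the cube. By \eqref{eq:dual}, an allowed exponent of $P_\epsilon$ and an allowed exponent of $P_{\bar\epsilon}$ never add up to $d$. So along a curve with parameter $s$ we have $[x^d]P_\epsilon(s)P_{\bar\epsilon}(0)=0$, that is, $\langle P_\epsilon(s)/P_\epsilon(0)\rangle=0$. The alternating sum of these eight equations is
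\[
\Big\langle\frac{P(s)}{P(0)}\Big(\frac{H(s)}{H(0)}-1\Big)\Big(\frac{\varphi(s)}{\varphi(0)}-1\Big)\Big(\frac{\psi(s)}{\psi(0)}-1\Big)\Big\rangle=0.
\]
Its coefficient of $s^3$ is $\langle\xi\eta\zeta\rangle$. Rescaling $P'$ or $\tilde P$ adds an arbitrary constant to $\zeta$ or $\eta$, which gives the other two identities.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:symmetric}:} Let $w,w'$ be the codes of $F,G$. Let $Z$ be the set of units $H\in R_n$ such that $s_F=0$ and $\partial s_F/\partial h_n\ne0$ at $H/h_0$. The derivative is a corner minor in \eqref{eq:JT}. Up to sign it is the function of $F$ with its border ribbon removed, so $Z$ is a nonempty smooth hypersurface. On $Z$ each of $w,w',w^*,(w')^*$ has a one-dimensional solution space, spanned by a unit. So the proofs of Lemma~\ref{lem:dual} and Proposition~\ref{prop:cubic} apply with $(v,v',d)=(w,w',n)$. Normalize $\varphi(0)=\psi(0)=1$. As $w=w^*$, we get $\varphi\psi=1$ and $\eta=-\zeta$.

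Suppose that some tangent vector has $\xi\ne0$ and ${\rm ord}\,\zeta\le{\rm ord}\,\xi$. Let $p\ge0$ be the largest value of ${\rm ord}\,\xi-{\rm ord}\,\zeta$. For $j<n$, let $b_j$ be the coefficient of $x^{j-p}$ in $\zeta$ when $\xi=x^j+\cdots$. Then $b_j=0$ for $j\le p$, and $b_j\ne0$ for some $j$. Put $k=n+p-j$. Polarizing $\langle\xi\zeta\rangle=0$ at the orders $j,k$ gives $b_k=-b_j$. Polarizing $\langle\xi\zeta^2\rangle=0$ at the orders $p,j,k$ gives $b_jb_k=0$. This is a contradiction.

So ${\rm ord}\,\zeta>{\rm ord}\,\xi$ whenever $\xi\neq0$. Now vary only the coefficient of $x^j$ in $P$, keeping $HP$ fixed, where $0<j\in A(w)$. Then $\delta P'/P'=\delta P/P+\zeta$ has order $j$, so $j\in A(w')$. In the same way $C(w)\subseteq C(w')$. Since $|A|+|C|=n+1$ for both codes, $w=w'$. \qed

\subsection{Leading coefficients}\label{subsec:leading}
We next record the lowest terms of Proposition~\ref{prop:cubic}.

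\begin{definition}
Let $p,q\in\{0,1\}$, let $\cE\subseteq[2,d-1]$, and put $J=[0,d-1]\setminus\cE$. A \emph{system} of type $(p,q)$ with \emph{excluded set} $\cE$ is a pair of sequences $a,b:J\to\mathbb C$, with $a_j=0$ for $j\le p$ and $b_j=0$ for $j\le q$, such that the following hold for $i,j,k\in J$.
\begin{itemize}
\item[(S1)] If $i+j+k=d+p+q$, then $a_i(b_j+b_k)+a_j(b_i+b_k)+a_k(b_i+b_j)=0$.
\item[(S2)] If $i+j=d+p$, then $a_i=-a_j$. If $i+j=d+q$, then $b_i=-b_j$.
\item[(S3)] If $a_1=0$ and $d+p-i\in\cE$, then $a_i=0$.
\end{itemize}
\end{definition}

Return to a matched pair and a hole $d$, at a point where all constant terms are $1$. Let $u$ be one of $v,v',\tilde v,\tilde v'$, with solution $Y$. Take a tangent vector with $\xi=x^j+\xi_{j+1}x^{j+1}+\cdots$ and $j\geq1$. Suppose it fixes $Y$ at $0$ and at the free positions below $j$. From $\delta(HY)=H\delta Y+\xi HY$ we get, modulo $x^{j+1}$,
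\begin{equation}\label{eq:local}
\frac{\delta Y}{Y}\equiv
\begin{cases}
-u_jx^j&\text{if $u_j$ is level},\\
-h_1^{-1}(x^{j-1}-Y_1x^j)&\text{if an arc of $u$ ends at $j$},\\
-h_1^{-1}(\xi_{j+1}+h_1+Y_1)x^j&\text{if $u_j\ne\DD$ and $u_{j+1}=\DD$}.
\end{cases}
\end{equation}

Let $\varepsilon_j(u)$ be $1$ if an arc of $u$ ends at $j$, and $0$ otherwise. For $j<d$ not a hole, put
\[
b^1_j=\varepsilon_j(v)-\varepsilon_j(v'),\qquad
a^1_j=\begin{cases}0&\text{if $j-1$ is free in $\tilde v$},\\ \varepsilon_j(v)-\varepsilon_j(\tilde v)&\text{otherwise.}\end{cases}
\]
Let $S_a$ and $S_b$ be the supports of $a^1$ and $b^1$. Varying $\tilde P$ at a free position $t$ gives a tangent vector $(0,x^t+\cdots,0)$. So by \eqref{eq:local} there are tangent vectors $\theta_0=(1,0,0)$ and
\[
\theta_j=\big(x^j+\cdots,\ h_1^{-1}a^1_jx^{j-1}+\cdots,\ h_1^{-1}b^1_jx^{j-1}+\cdots\big).
\]
For $j\notin S_a$, let $a^0_j$ be the coefficient of $x^j$ in the second entry of $\theta_j$. For $j\notin S_b$, define $b^0_j$ in the same way from the third entry. Since $\varphi$ is also the quotient of the solutions of $\tilde v'$ and $v'$, the sequences $a^1,a^0$ can be computed from either of the pairs
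\[(u,\tilde u)\in\{(v,\tilde v),(v',\tilde v')\}.\]

Polarizing Proposition~\ref{prop:cubic} at $\theta_i,\theta_j,\theta_k$ shows that $(a^p,b^q)$ satisfies (S1) and (S2), with
\begin{equation}\label{eq:E}
\cE=\{\text{holes below }d\}\ \cup\ (S_a\text{ if }p=0)\ \cup\ (S_b\text{ if }q=0).
\end{equation}
If $e\in S_a$, then $d+1-e$ is not a hole. For $p=q=1$, (S1) at $(1,e,d+1-e)$ then gives $a^1_eb^1_e=0$. Therefore
\begin{equation}\label{eq:disjoint}
S_a\cap S_b=\emptyset .
\end{equation}

We may add to $\theta_j$ multiples of $\theta_{j+1}$ and, if $j$ is free, of $(0,x^j+\cdots,0)$. We do so to arrange that \emph{$a^0_j=0$ if $j$ is free or $j+1\in S_a$.} If $j+1\in S_b$, then \emph{$b^0_j$ may be given any value}. By \eqref{eq:disjoint} these two adjustments do not interfere. If $j+1\notin S_b$, then $b^0_j$ does not depend on the choice of $\theta_j$.

\begin{lemma}\label{lem:system}
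Suppose that no two elements of $\cE\cup\{d\}$ are consecutive and, if $p=0$, that $2\notin S_a$. Then $(a^p,b^q)$ is a system. If $p=0$, then for $j\in J$ and either pair $(u,\tilde u)$,
\begin{equation}\label{eq:a0}
a^0_j=\begin{cases}
u_j-\tilde u_j&\text{if $u_j$ and $\tilde u_j$ are level},\\
a^0_1&\text{if arcs of both words end at $j$},\\
-a^0_1&\text{if both words have $\DD$ at $j+1$ and neither has $\DD$ at $j$}.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Subtracting two instances of \eqref{eq:local} gives \eqref{eq:a0} with $\varphi_1/h_1$ in place of $a^0_1$. The position $1$ is not free and $2\notin S_a$, so $u_1$ and $\tilde u_1$ are both level or both begin an arc. In the first case $\varphi_1/h_1=u_1-\tilde u_1=a^0_1$. In the second $\varphi_1=0=a^0_1$.

It remains to check (S3). Let $e=d+p-i\in\cE$. If $e$ is a hole, then $i-p$ is free, and $a^p_i=0$ by construction. If $p=0$ and $e\in S_a$, then $i+1\in S_a$, and again $a^0_i=0$. Finally let $e\in S_b$, so that $e\notin S_a$. For $p=1$, (S2) gives $a^1_i=0$. For $p=0$, one of $\tilde v,\tilde v'$, say $\tilde u$, has an arc at $i,i+1$. As $i+1\notin S_a$, we have $u_{i+1}=\DD$. As $i\notin\cE$ and $e+1$ is not a hole, we have $u_i\neq\DD$. Hence $a^0_i=-a^0_1$.
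\end{proof}

\section{Periodicity of systems}\label{sec:per}

This section concerns sequences only. Its arguments are in the spirit of the Fine--Wilf theorem \cite{FW65}.

\subsection{Reflections and translations}

\begin{definition}
A \emph{pattern} of type $(p,q)$ is a nonzero periodic function $\pi:\ZZ\to\mathbb C$ with $\pi(p+q-j)=-\pi(j)$, such that $\pi(0)=0$ unless $(p,q)=(1,0)$. Let $g$ be a period of $\pi$. A sequence $c$ \emph{follows $\pi$ modulo $g$} if $c_j=\pi(j)$ for $j=1$ and for all positive $j\not\equiv p\pmod g$ in its domain.
\end{definition}

A pattern is not constant, so its periods are at least $2$. If $p=0$, they are at least $3$.

\begin{lemma}\label{lem:window}
Let $\pi$ be a pattern of type $(p,q)$ with least period $g$. Suppose that $\pi(j)=-\pi(e+q-j)$ for $g$ consecutive integers $j$, except possibly when $j$ or $e+q-j$ is congruent to $p$ modulo $g$. Then $e\equiv p\pmod g$.
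\end{lemma}

\begin{proof}
The function $\Delta(j)=\pi(j)+\pi(e+q-j)=\pi(j)-\pi(j-e+p)$ has sum zero over a period. It vanishes outside the exceptional residues, and takes the same value at both of them. So $\Delta=0$, and $e-p$ is a period.
\end{proof}

Fix $q\in\{0,1\}$. In the next lemma, each element of $S$ carries one or both of the \emph{types} $0$ and $1$. If $e\in S$ has type $t$, we call $e+q-t$ a \emph{shadow} of $e$.

\begin{lemma}\label{lem:spread}
Let $c$ be a sequence on $[0,L-1]$ with $c_j=0$ for $j\le q$. Let $S\subseteq[2,L]$ have least element $e_1$, of type $p$, and put $\tau=e_1-p$. Suppose that $c_j\ne0$ for some $j<e_1$, and that:
\begin{itemize}
\item[(I)] $c_j=-c_k$ whenever $j,k\notin S$ and $j+k=e+q$ with $e\in S$;
\item[(II)] $c_j=c_{j-\tau}$ whenever $j\ge\max(2,\tau)$ is not a shadow and $j,j-\tau\notin S$;
\item[(III)] $c_1c_2=0$ if $p=q=0$ and the second element of $S$ is $e_1+2$, of type $1$.
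\end{itemize}
Then there is a pattern $\pi$ of type $(p,q)$, with least period $g$, such that $S\subseteq p+g\ZZ$ and $c$ follows $\pi$ modulo $g$.
\end{lemma}

\begin{proof}
Let $\pi$ be the $\tau$-periodic function that agrees with $c$ on $[p,e_1-1]$. It is nonzero, and it satisfies $\pi(p+q-j)=-\pi(j)$ by (I) for $e_1$. In particular $\tau\geq2$. If $p=q=1$, then $\pi(0)=c_\tau=c_0=0$ by (II). So $\pi$ is a pattern. Let $g$ be its least period; congruences below are modulo $g$.

We have $e_1+1\notin S$. Otherwise (I) for $e_1$ and $e_1+1$ makes $c$ constant on $[q+1,e_1-1]$, and hence zero there.

Let $e>e_1$ be an element of $S$, or let $e=\infty$. Assume that all elements of $S$ below $e$ are congruent to $p$. We claim that
\begin{equation}\label{eq:valid}
c_j=\pi(j)\quad\text{if $0<j<\min(e,L)$, $j\not\equiv p$, and $j$ is not a shadow of $e$.}
\end{equation}
This holds for $j<e_1$, and we induct on $j$. If $j$ is not a shadow, use (II). Otherwise $j=e'+q-t$, where $e'<e$ has type $t$. Here $t\neq q$, since $j\not\equiv p$, and so $c_t=\pi(t)$. Then (I) gives $c_j=-\pi(t)=\pi(j)$.

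It remains to show that $e\equiv p$ when $e\in S$. Let $\epsilon=1$ if $e-1$ is a shadow of $e$, and $\epsilon=0$ otherwise. By (I) and \eqref{eq:valid}, the equation of Lemma~\ref{lem:window} holds for $1+q+\epsilon\le j\le e-1-\epsilon$, with the exceptions allowed there. Since $e\ge e_1+2$, this interval has at least $\tau$ elements, and the lemma applies, unless we are in the situation of (III).

In that situation $\Delta(j)=\pi(j)-\pi(j-2)$ vanishes for $3\le j<\tau$, while $\Delta(1)=2c_1$ and $\Delta(0)=\Delta(2)=c_2$. The values of $\Delta$ add up to zero and $c_1c_2=0$. So $\Delta=0$, and again $e\equiv p$.
\end{proof}

\subsection{One of the two sequences is periodic}
We say that $b$ \emph{starts before} $a$ if $\min\supp(b)<\min\supp(a)$.

\begin{proposition}\label{prop:first}
Let $(a,b)$ be a system of type $(p,q)$ with $\cE=\emptyset$ and $a,b\neq0$. Then one sequence starts before the other. If $b$ starts before $a$, there is a pattern $\pi$ of type $(p,q)$ and period $g$ such that $\supp(a)\subseteq p+g\ZZ$ and $b$ follows $\pi$ modulo $g$. Moreover $d\equiv p\pmod g$ and $d\ge3g+p$. The same holds with the roles of $a$ and $b$ exchanged.
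\end{proposition}

\begin{proof}
Suppose both supports start at $e$. Apply (S1) to
\begin{equation}\label{eq:tie}
\big(\min(p,q),\ e,\ d+\max(p,q)-e\big).
\end{equation}
By (S2) this reads $2a_eb_e=0$ if $p=q$, and $a_eb_e=0$ if $p\ne q$. Both are impossible.

Let $b$ start before $a$, and let $S=\supp(a)$, with all elements of type $p$. By (S2), $e\mapsto d+p-e$ is an involution of $S$ without fixed points. For $e\in S$, (S1) at $(d+p-e,j,k)$ gives condition (I) of Lemma~\ref{lem:spread} for $c=b$. For (II), apply (I) to $d-\tau\in S$ and the indices $j-\tau$ and $d+q-j$, and then use (S2). This is allowed because $d+q-j\in S$ only if $j$ is a shadow. Condition (III) is empty, so the lemma provides $\pi$. Finally, $d-p$ is the sum of two distinct positive multiples of $g$.
\end{proof}

\begin{proposition}\label{prop:second}
Let $(a,b)$ be a system of type $(p,q)$ with $a\ne0$. Let $\sigma$ be a pattern of type $(p_0,q)$ and period $m$, and let $b$ follow $\sigma$ modulo $m$. Suppose that $\cE\cup\{d\}\subseteq p_0+m\ZZ$ and $d\ge2m+p_0$. Then one of the following holds.
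\begin{itemize}
\item[(A)] $p=p_0$, and there is a pattern $\pi$ of type $(p,q)$ with a period $g\mid m$, such that $\supp(a)\subseteq p+g\ZZ$ and $\sigma$ follows $\pi$ modulo $g$.
\item[(B)] $q=p_0$, and there is a pattern $\pi$ of type $(q,p)$ with a period $g\mid m$, $3g\le m$, such that $\supp(b)\subseteq q+g\ZZ$. Moreover $a$ follows $\pi$ modulo $g$, except possibly at the $j$ with $d+p-j\in\cE$.
\end{itemize}
\end{proposition}

\begin{proof}
The sequence $b$ agrees with $\sigma$ on $[1,m+p_0-1]$, so $e=\min\supp(b)$ lies in that interval. Suppose $\supp(a)$ also starts at $e$. The last index in \eqref{eq:tie} can lie in $\cE$ only if $e=m$, $p=q=0$ and $p_0=1$. But then $b_1=-\sigma(m)\ne0$, against the choice of $e$. So \eqref{eq:tie} gives a contradiction as before, and one sequence starts before the other.

\smallskip
\noindent\emph{Case 1 ($b$ starts before $a$):} Here $a_1=0$, so by (S3) and (S2) the set $\supp(a)$ is stable under $e\mapsto d+p-e$. Let $S$ consist of $\supp(a)$, with type $p$, and of the numbers $m+p_0,2m+p_0,\ldots$ below $d$, with type $p_0$. Call the latter \emph{old}. If $e_1=\min S$ is old, we use its type $p_0$, so that $\tau=m$. Put $c_0=0$ and $c_j=\sigma(j)$ for $0<j<d$. We check the hypotheses of Lemma~\ref{lem:spread}.

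Condition (I) holds for $e\in\supp(a)$ as in Proposition~\ref{prop:first}, and for old $e$ because $\sigma$ is a pattern. If $e_1$ is old, (II) also holds because $\sigma$ is a pattern. Otherwise (II) follows as in Proposition~\ref{prop:first}, since again $d+q-j\in S$ only if $j$ is a shadow.

The situation of (III) arises in two ways. If $e_1=m$ is old, then (I) for $m+2$ at the indices $1,m+1$ gives $2c_1=0$. If $e_1+2=m+1$ is old, then (S1) at $(0,e_1,d-e_1)$ gives $b_{m-1}=0$, and so $c_2=-\sigma(m-1)=0$.

The lemma now gives $\pi$ and $g$, with all of $S$ in one class modulo $g$. Suppose $e_1$ is old. Then $g\mid m$ and the class is $p_0$. The symmetry of $\supp(a)$ gives $d+p\equiv2p_0$, so $p\equiv p_0\pmod g$. Suppose $e_1$ is not old. Then the class is $p$, and the symmetry gives $d\equiv p$. Both $m+p_0$ and $2m+p_0$ lie in $S\cup\{d\}$, so again $g\mid m$ and $p\equiv p_0\pmod g$. As $g\ge2$, we have $p=p_0$, and (A) holds.

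\smallskip
\noindent\emph{Case 2 ($a$ starts before $b$):} Here $\sigma(1)=b_1=0$, so $\sigma(0)=0$ as well. Put
\[L=m+\min(p,p_0),\qquad S=\{e\in[2,m-1]:\sigma(e)\ne0\},\]
with all elements of type $q$. If $0<e<d$ and $\sigma(e)\ne0$, then $b_{d+q-e}\ne0$. So (S1) gives
\begin{equation}\label{eq:refl}
a_j=-a_k\quad\text{whenever $j,k\in J$, $j+k=e+p$ and $b_j=b_k=0$.}
\end{equation}
We apply Lemma~\ref{lem:spread} to $c=a$ on $[0,L-1]$, with $p$ and $q$ exchanged. Condition (I) is \eqref{eq:refl}. For (II), put $k=d+p-j$. Then $k\not\equiv p_0\pmod m$, and $b_k=-\sigma(j+q-p)=0$ when $j$ is not a shadow. So \eqref{eq:refl} for $e=d-\tau$ gives $a_{j-\tau}=-a_k=a_j$. We obtain a pattern $\pi$ of type $(q,p)$ and least period $g$.

The number $e_2=m+p_0+q-e_1$ lies in $S$ and differs from $e_1$. Hence
\begin{equation}\label{eq:e2}
e_2-q\ge2g,\qquad g\ \text{ divides }\ (e_1-q)+(e_2-q)=m+p_0-q.
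\end{equation}

Suppose $q\ne p_0$. Apply \eqref{eq:refl} with $e=e_1+m<d$ and $j,k<L$. The number of available $j$ is
\[2L-1-(e+p)=(e_2-q)-1-|p-p_0|\ge g.\]
Lemma~\ref{lem:window} gives $g\mid m$, which contradicts \eqref{eq:e2}.

So $q=p_0$. By \eqref{eq:e2}, $g\mid m$ and $3g\le m$. Hence $\supp(b)\subseteq q+g\ZZ$. Finally, let $j\ge e_1$ and $j\not\equiv q\pmod g$, and suppose $k=d+p-j\notin\cE$. We show that $a_j=\pi(j)$ by induction on $j$. If $b_k\ne0$, then $j\equiv p\pmod g$, and (S1) at $(k,j,q)$ gives $a_j=-a_q=\pi(j)$. If $b_k=0$, then $a_j=a_{j-\tau}$ as above. Moreover $k+\tau\notin\cE$, since otherwise $b_k=-\sigma(e_1)\neq0$. So the induction applies, and (B) holds.
\end{proof}

\section{The classification}\label{sec:class}

The ``if'' part of Theorem~\ref{thm:main} follows from Lemma~\ref{lem:comp}. If $G\in\{F,F^*\}$, the other part holds with $\alpha=\beta$ a single box. So assume $s_F=s_G$ and $G\notin\{F,F^*\}$. By \cite{RSW07}, $G$ is connected and narrow, and has the same number $n$ of diagonals as $F$. Let $w$ be the code of $F$ and $w'$ the code of $G^*$. They are matched, and at the hole $n$ the word $\tilde w$ is the code of $G$.

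\subsection{The first comparison}
Let $d$ be a hole of a matched pair $(v,v')$. A \emph{level discrepancy} is a position at which $v$ and $\tilde v$ have different level letters. An \emph{arc discrepancy} is an element of $S_a$. The maps $j\mapsto d-j$ and $j\mapsto d+1-j$ carry these to the level and arc discrepancies of $(v',\tilde v')$.

\begin{definition}
Let $\sigma$ be a pattern of type $(p,q)$ and period $m$. A matched pair is \emph{controlled} by $(\sigma,m)$ if its holes lie in $p+m\ZZ$ and the following holds.
\begin{itemize}
\item If $q=1$, then $b^1$ follows $\sigma$ modulo $m$.
\item If $q=0$, then $S_b\subseteq1+m\ZZ$, with $S_b=\emptyset$ when $p=0$. Moreover, at every point of $Z(v)$, the sequence $b^0$ follows $\sigma$ modulo $m$ at the indices $j$ with $j+1\notin S_b$.
\end{itemize}
A hole is \emph{tame} if its discrepancies lie in $p+m\ZZ$, and are all level discrepancies when $p=0$ and all arc discrepancies when $p=1$.
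\end{definition}

For a controlled pair with $q=0$, we choose $b^0_j=\sigma(j)$ when $j+1\in S_b$. Then $b^q$ follows $\sigma$ in all cases. By \eqref{eq:a0}, a level discrepancy $j$ gives $a^0_j\ne0$ and $a^0_{d-j}\ne0$. At least one of these two indices lies outside $S_b$. So a system $(a^0,b^q)$ detects every level discrepancy.

\begin{proposition}\label{prop:root}
After possibly replacing $G$ by $G^*$, there is a pair $(\sigma,m)$ that controls $(w,w')$ and for which $n$ is tame.
\end{proposition}

\begin{proof}
There are no free positions at $d=n$, and replacing $G$ by $G^*$ exchanges $a$ and $b$. Let $p=1$ if $S_a\ne\emptyset$ and $p=0$ otherwise. Define $q$ in the same way from $S_b$. Then $(a^p,b^q)$ is a system with $\cE=\emptyset$, and both sequences are nonzero. By Proposition~\ref{prop:first} we may assume that $\supp(a^p)\subseteq p+m\ZZ$ and that $b^q$ follows a pattern $\sigma$ modulo $m$. By \eqref{eq:a0}, the values of $a^0$ and $b^0$ that occur in this proof do not depend on the point.

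If $p=0$, or if $p=1$ and $a^0=0$, we are done. Otherwise apply Proposition~\ref{prop:second} to $(a^0,b^q)$ with $p_0=1$. Alternative (A) is impossible. So $q=1$, both $S_a$ and $S_b$ lie in $1+g\ZZ$, and $a^0$ follows a pattern $\pi$ of type $(1,0)$ at the $j$ with $j+1\notin S_a$.

Now replace $G$ by $G^*$. The new pair is controlled by $(\pi,g)$. If the system $(a^0,b^0)$ of the new pair had $a^0\ne0$, both alternatives of Proposition~\ref{prop:second} would give $0=1$. So $n$ is tame.
\end{proof}

From now on we fix the type $(p,q)$, and choose $(\sigma,m)$ as in Proposition~\ref{prop:root} with $m$ \emph{minimal}.

\begin{lemma}\label{lem:tame}
Let $d$ be a tame hole of a controlled pair $(v,v')$.
\begin{itemize}
\item[(I)] If the residue of $j$ modulo $m$ lies in $[2,m-2+p]$, then $v_j=\tilde v_j$ and $v'_j=\tilde v'_j$.
\item[(II)] If $p=1$ and $j$ is a discrepancy, then at $j-1,j$ one of $v,\tilde v$ has an arc and the other has two level letters.
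\item[(III)] The pair $(v\cap\tilde v,\,v'\cap\tilde v')$ is matched and controlled. Its holes are the holes of $v$ up to $d$ and the discrepancies. It differs from $(v,v')$ only at the positions $j-p$ and $j$, for discrepancies $j$.
\item[(IV)] The map $j\mapsto d+p-j$ is an involution of the discrepancies without fixed points.
\end{itemize}
\end{lemma}

\begin{proof}
Holes are congruent to $p$, and free positions to $0$, modulo $m$. An arc that belongs to only one of $v,\tilde v$ either starts at a free position, or ends at a hole, or ends at a discrepancy. So it starts at a multiple of $m$, or else $p=0$ and it ends at a multiple of $m$. This gives (I) and (II).

It also shows that intersecting changes the words only as stated in (III). Hence the new words are admissible, and they are matched by Corollary~\ref{cor:closure}. By \eqref{eq:disjoint}, the sequence $b^1$ is unchanged at the positions that remain. Tangent vectors of the smaller variety are tangent to the larger one, so the condition on $b^0$ persists. This proves (III).

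Matched words have the same holes, so $(v,\tilde v)$ and $(v',\tilde v')$ have the same discrepancies. This gives the involution in (IV). It has no fixed point by (S2).
\end{proof}

\subsection{All later comparisons}
Call the pair in Lemma~\ref{lem:tame}(III) the \emph{child} of $(v,v')$ at $d$, and call the discrepancies its \emph{new holes}. The child of $(w,w')$ at $n$ is a \emph{descendant}, and so is the child of a descendant at a tame new hole. Lengths decrease, so there are finitely many descendants.

\begin{theorem}\label{thm:tame}
Every new hole of every descendant is tame.
\end{theorem}

\begin{proof}
Let $(v,v')$ be a descendant whose last hole is $d_0$. We treat its new holes $d$ in decreasing order. Put $\bar d=d_0+p-d$, which is another new hole, and $\gamma=d_0-d$. Call $j$ \emph{inner} if its residue modulo $m$ lies in $[2,m-2+p]$.

The words $\tilde v,\tilde v'$ at $d$ are obtained from those at $d_0$ by deleting the first $\gamma$ letters. So Lemma~\ref{lem:tame}(I) and (III) at $d_0$ give, for either pair $(u,\tilde u)$ at $d$,
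\[\tilde u_j=u_{j+\gamma}\qquad\text{for inner }j<d.\]
If $\bar d<d$, then $\gamma\le d-m$. If $\bar d>d$, then $\bar d$ is already known to be tame, and so $u_j=u_{j+d-p}$ for inner $j<\bar d$. In both cases:
\begin{equation}\label{eq:occurs}
\text{if $j<m$ is inner, then $\tilde u_j=u_i$ for some $i<d$ with $i\equiv j\!\!\pmod m$.}
\end{equation}

\smallskip
\noindent\emph{Case 1 ($d\ge2m+p$):} Apply Proposition~\ref{prop:second}, with $p_0=p$, first to $(a^1,b^q)$ and then to $(a^0,b^q)$, each time provided the first sequence is nonzero. In alternative (A), the pair $(\pi,g)$ also satisfies Proposition~\ref{prop:root}, so $g=m$ by minimality. Thus $d$ is tame, once we rule out (B).

Suppose (B) holds. Then $\pi$ is nonzero on some residue class other than $q$ modulo $g$. Since $m\ge3g$, this class has an element $j\in[2,m-2]$. The sequence $a$ takes the value $\pi(j)$ at every $i<d$ with $i\equiv j\pmod m$.

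\emph{Case 1.1 ($a=a^1$):} One of $v,\tilde v$ has $\DD$ at all these positions $i$, and the other has $\DD$ at none. This contradicts \eqref{eq:occurs}.

\emph{Case 1.2 ($a=a^0$):} By now $S_a\subseteq 1+m\ZZ$. So at each position with residue in $[2,m-2]$, the words $u$ and $\tilde u$ both have level letters, or both begin an arc, or both end an arc. We claim that $j$ and $u$ can be chosen so that $u_j$ is level. We use \eqref{eq:a0}.
\begin{itemize}
\item If $a^0_1=0$, any choice works.
\item Let $a^0_1\ne0$ and $q=0$. Then $g\ge3$ and $\pi(g\pm1)=\pm a^0_1$. If neither $u_{g-1}$ nor $u_{g+1}$ were level, one arc would begin at $g-1$ and another would end at $g+1$. This is impossible, so we may take $j=g-1$ or $j=g+1$.
\item Let $a^0_1\ne0$ and $q=1$. Put $j=\min S_b-1$. This is a multiple of $g$, so $\pi(j)=-a^0_1$ and no arc ends at $j$. One of $v,v'$ has no arc beginning at $j$. Take it for $u$.
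\end{itemize}
Now $u_j-\tilde u_j=\pi(j)\neq0$. Every level letter $u_i$ with $i<d$ and $i\equiv j\pmod m$ satisfies $u_i-\tilde u_i=\pi(j)$, so it equals $u_j$. Hence the level letter $\tilde u_j$ is not among the $u_i$. This contradicts \eqref{eq:occurs}.

\smallskip
\noindent\emph{Case 2 ($d=m+p$):} There are no holes below $d$, and \eqref{eq:occurs} says that $u_j=\tilde u_j$ for $2\le j\le d-2$. Hence $a^1=0$; for $d=3$ this follows from (S2). A level discrepancy can occur only at $1$ or $d-1$, and then $a^0_1\ne0$. In that case Proposition~\ref{prop:first} applies, with $a^0$ starting before $b^q$. The last two items of Case 1.2 then give a $j\in[2,d-2]$ with $u_j\ne\tilde u_j$, a contradiction. So there are no discrepancies.
\end{proof}

\subsection{From reflections to compositions}
Let $M$ be the greatest common divisor of the numbers $e-p$, where $e$ runs over all holes of all descendants. It is a multiple of $m$. By a \emph{comparison} we mean either $(w,w')$ with the hole $n$, or a descendant with one of its new holes. All comparisons are tame, and their discrepancies lie in $p+M\ZZ$.

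\begin{lemma}\label{lem:standard}
Let $p=1$, and put $y=w_1$ and $z=w'_1$. Then $y$ and $z$ are level. In every comparison $v_{d-1}=z$ and $v'_{d-1}=y$, and the two level letters in Lemma~\ref{lem:tame}{\rm(II)} are $zy$.
\end{lemma}

\begin{proof}
Position $1$ is never changed, so $v_1=y$ and $v'_1=z$. A comparison has no discrepancy at $1$ or $2$, and $1$ is not free. Hence $\tilde v_1=y$ and $\tilde v'_1=z$. If $d$ is a new hole, then $v_{d-1}$ and $v'_{d-1}$ are level by Lemma~\ref{lem:tame}(II). New holes exist because $G\ne F$, so the first two assertions follow.

For a discrepancy $j$, the first of the two level letters precedes the new hole $j$ in $v\cap\tilde v$. The second precedes the new hole $d+1-j$ in $v'\cap\tilde v'$. So they are $z$ and $y$.
\end{proof}

Define a cyclic word $\bar w$, indexed by $\ZZ/(n-p)$, from $w_0\cdots w_{n-p-1}$ as follows.
\begin{itemize}
\item If $p=0$, replace $w_0$ and each level letter at a multiple of $M$ by a symbol $\bullet$.
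\item If $p=1$, replace $w_0$ by $z$, and each arc that begins at a multiple of $M$ by $zy$.
\end{itemize}
Let $\cN$ be the set of multiples $t$ of $M$ with $\bar w_t\ne\bar w_0$ at which an arc of $w$ begins (if $p=0$), or at which $w$ has a level letter (if $p=1$). Define $\bar w'$ and $\cN'$ in the same way, with $y$ and $z$ exchanged. Finally, let $\mathcal R$ be the set of $s\in p+M\ZZ$ at which an arc of $w'$ ends (if $p=0$), or at which $w'$ has a level letter other than $z$ (if $p=1$).

A descendant $v$ agrees with $w$ except at the positions $e-p$ and $e$, for its holes $e$. At such a hole $e<n$, the word $w$ has a level letter if $p=0$, and has $\UU\DD$ or $zy$ if $p=1$.

\begin{lemma}\label{lem:mirror}
Consider a comparison at $d$, and let $t$ be a multiple of $M$ with $0<t<d-p$.
\begin{itemize}
\item[(I)] If $d-t\in\mathcal R$, then $t\in\cN$. The converse holds if $t$ is not free.
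\item[(II)] If no free position lies in $\cN\cup\cN'$, then $\bar w_j=(\bar w'_{d-j})^*$ for $0<j<d$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Case 1 ($p=0$):} There are no arc discrepancies, and $t+1$ is not a hole. So if $t$ is not free, $v$ has an arc at $t,t+1$ exactly when $\tilde v$ does. This is (I).

An arc of $v$ that is not an arc of $\tilde v$ must begin at a free position, which then lies in $\cN$. The reverse situation is the same one for $(v',\tilde v')$. So under the hypothesis of (II), $v$ and $\tilde v$ have the same arcs. They can differ only at discrepancies, holes and free positions, where both sides of (II) are $\bullet$.

\emph{Case 2 ($p=1$):} Arcs that do not begin at a multiple of $M$ are common to $v$ and $\tilde v$, and there are no level discrepancies. So the words can differ only at pairs of positions $t,t+1$. By Lemma~\ref{lem:standard}, when they do differ there, one of the following holds:
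\begin{itemize}
\item $v$ reads $\UU\DD$, $zy$ or $z\DD$, and $\tilde v$ reads $\UU\DD$, $zy$ or $\UU y$;
\item $t$ is free, and $v$ reads $z'y$ for the level letter $z'\ne z$;
\item $t+1$ is a hole, and $\tilde v$ reads $zy'$ for the level letter $y'\ne y$.
\end{itemize}
Assertion (I) can be read from this list. In the first item both sides of (II) read $zy$. The second item gives a free position in $\cN$. The third is the second for $(v',\tilde v')$, and gives a free position in $\cN'$.
\end{proof}

\begin{claim}\label{claim:period}
The words $\bar w$ and $\bar w'$ have period $M$.
\end{claim}

\begin{proof}
Consider a descendant with last hole $d_0$. Put $N=d_0-p$ and $X=\{e-p: e\text{ a new hole}\}$, so that $X=N-X$. Suppose that $\bar w$ and $\bar w'$ have a period $M_0$, and that all holes that are not new lie in $p+M_0\ZZ$. For the first descendant we may take $M_0=n-p$. We show that $M_1=\gcd(M_0,X)$ is also a period. Then $M_1$ serves as $M_0$ for the children, and the claim follows by induction. We may assume $X\neq\emptyset$.

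The free positions of the comparison at $d_0$ are multiples of $M_0$. They avoid $\cN\cup\cN'$, by periodicity. So in that comparison Lemma~\ref{lem:mirror}(I) is an equivalence for every $t$, and the identity in (II) holds.

Let $X'$ be the union of $X$ and the multiples of $M_0$ in $[1,N-1]$. For $\gamma\in X$, combine Lemma~\ref{lem:mirror}(I) at $d_0$ and at the new hole $d_0-\gamma$. For $0\le t<N-\gamma$ we get
\begin{equation}\label{eq:prop}
t+\gamma\in\cN\ \Longrightarrow\ t\in\cN,\qquad\quad t\in\cN\ \Longrightarrow\ t+\gamma\in\cN\cup X'.
\end{equation}
For $t=0$ this holds because $\gamma+p$ is a hole, so that $\gamma\notin\cN$.

View $\cN\cap[0,N-1]$ as a subset of $\ZZ/N$, and put $\tau=\min X'$. This subset is invariant under translation by $\tau$. That is clear if $\tau=M_0$. Otherwise $\tau\in X$ and $N-\tau=\max X'$. We then apply the first implication in \eqref{eq:prop}, with $\gamma=\tau$, to the elements that are at least $\tau$. We apply the second, with $\gamma=N-\tau$, to the others.

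So any element of the subset can be moved into $[N-\tau,N-1]$, where the first implication applies for every $\gamma\in X$. Hence the subset is invariant under $M_1$. It does not contain $0$, so it contains no multiple of $M_1$. The same holds for $\cN'$.

Therefore Lemma~\ref{lem:mirror}(II) applies at every new hole. Together with the identity at $d_0$, it gives $\bar w_j=\bar w_{j+\gamma}$ for $\gamma\in X$ and $0\le j<N-\gamma$. For $j=0$ we again use that $\gamma+p$ is a hole. Since also $N-\gamma\in X$, the word $\bar w_0\cdots\bar w_{N-1}$ is invariant under cyclic rotation by $\gamma$. As $M_0\mid N$, it follows that $\bar w$ has period $M_1$. The same argument applies to $\bar w'$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}:} By Claim~\ref{claim:period}, at each multiple of $M$ strictly between $0$ and $n-p$ the word $w$ has a level letter if $p=0$, and has $zy$ or $\UU\DD$ if $p=1$. The factors between these places are all the same word $e$. So $F=\alpha\circ_WE$ with period $M$, where $W=\emptyset$ if $p=0$ and $W=\square$ if $p=1$.

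The code $\tilde w$ of $G$ differs from $w$ only at its discrepancies. By tameness and Lemma~\ref{lem:standard}, each of them exchanges $0$ with $1$, or $zy$ with $\UU\DD$, at one of these places. Hence $G=\beta\circ_WE$ for a ribbon $\beta$, and $s_\alpha=s_\beta$ by Lemma~\ref{lem:comp}. Recall that $G$ may have been replaced by $G^*$. \qed

\medskip
\noindent\emph{Proof of Corollary~\ref{cor:power}:} To a factorization $F=\alpha\circ_WE$ attach the set
\[\cO=\{\beta\circ_WE:s_\beta=s_\alpha\}.\]
Its size is a power of $2$ by \cite{BTW06}. The set $\cO^*$ of rotations equals $\cO$ if $E=E^*$, and is disjoint from $\cO$ otherwise. By Theorem~\ref{thm:main}, it suffices to show that one of these sets contains all the others.

Take two sets $\cO_1,\cO_2\ne\{F\}$, with periods $M_1,M_2$. We show that both lie in a third. Their ribbons have at least three boxes and use both letters, so $M_1,M_2\le n/3$. Put $g=\gcd(M_1,M_2)$. Let $\chi_j=1$ if an arc of $w$ begins at $j$, and $\chi_j=0$ otherwise.

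\emph{Case 1 ($W_1=\emptyset$, $W_2=\square$):} Here $g=1$, since $M_1\mid n$ and $M_2\mid n-1$. The function $\chi$ has period $M_1$, and $\chi_j=\chi_{j+M_2}$ when $M_2\nmid j$. Every residue modulo $M_1$ has such a representative $j<2M_1$. So $\chi$ is constant, equal to $\chi_0=0$. But the second factorization provides an arc. So this case does not occur.

\emph{Case 2 ($W_1=W_2=\emptyset$, or $W_1=W_2=\square$ and $g\ge2$):} Form $\bar w$ with $g$ in place of $M$. It has periods $M_1$ and $M_2$, and hence period $g$. So $F$ has a factorization of period $g$. Its set contains $\cO_1$ and $\cO_2$, by Lemma~\ref{lem:comp}.

\emph{Case 3 ($W_1=W_2=\square$ and $g=1$):} When $M_i\nmid j$, the value $\chi_j$ depends only on $j$ modulo $M_i$. By the Chinese remainder theorem, $\chi$ is constant off the multiples of $M_1M_2$. The constant is $0$, as arcs do not overlap. So the two ribbons are $\rho\circ_\emptyset(M_2)$ and $\rho\circ_\emptyset(M_1)$ for one ribbon $\rho$, where $(k)$ denotes a row of $k$ boxes. Ribbons with equal functions have the same multiset of row lengths, by \eqref{eq:JT}. So, by Lemma~\ref{lem:comp}, each $\cO_i$ is obtained by replacing $\rho$ with the ribbons that have the same function. Hence $\cO_1=\cO_2$. \qed

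\end{document}
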